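\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\def\m{\mathfrak m}
\def\lto{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{o}

\begin{document}

\title{Iterated socles and bilinear forms in regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a regular local ring of dimension $d\ge 2$, and let $I$ be an
ideal such that the $d$-th matrix in a minimal free resolution of $R/I$ has its
entries in $\m^{s+1}$. When $R$ contains a field, Corso, Goto, Huneke, Polini,
and Ulrich proved that the iterated socle $K=I:\m^s$ satisfies $K^2=IK$. We give
a shorter and more elementary proof, valid in every regular local ring. A nonzero
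linear form on $K^2/IK$ would produce a nonzero matrix of polynomials, and the
commutativity of $R$ would force this matrix to be annihilated by a $2\times 2$
determinant of variables.
\end{abstract}

\maketitle

\section{Introduction}

Over a Noetherian local ring $(R,\m,k)$, the elements of a module that are killed
by $\m$ form its {\it socle}. For a cyclic module $R/I$ they are the residue
classes of the elements of $I:\m$. Repeating the passage from $I$ to $I:\m$
produces the {\it iterated socles} $I:\m^s$. If one of these ideals $K$ satisfies
$K^2=IK$, then it is integral over $I$, with reduction number at most one. This
note is concerned with the following question:

\smallskip
\centerline{\it What forces an iterated socle $K$ of $I$ to satisfy $K^2=IK$?}
\smallskip

The integral dependence of socles was first studied by Burch \cite{B}. For
complete intersections, the equality $K^2=IK$ was investigated through linkage by
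Corso, Polini, Ulrich, and Vasconcelos \cite{CPV,CP,PU}. Wang \cite{W} obtained
it, in particular, for complete intersections $I\subset\m^{s+1}$ in regular local
rings of dimension at least two. Socles of Gorenstein ideals were treated in
\cite{CHV}. For parameter ideals, larger values of $s$ are allowed if one asks
only for integral dependence; see Watanabe and Yoshida \cite{WY} and the recent
preprint of Asgharzadeh \cite{A}.

\medskip

The result for arbitrary ideals is due to Corso, Goto, Huneke, Polini, and Ulrich
\cite[Theorem~2.4]{CGHPU}. Let $R$ be a regular local ring of dimension $d\ge2$
that contains a field, and let $(F_\bullet,\varphi_\bullet)$ be a minimal free
resolution of $R/I$. Their theorem states that
\[
(I:\m^s)^2=I(I:\m^s)\qquad\text{for}\quad s\le \ord(I_1(\varphi_d))-1 .
\]
Here $I_1(\varphi_d)$ is the ideal generated by the entries of $\varphi_d$, and
$\ord(J)=\sup\{t\mid J\subset\m^t\}$ is the order of an ideal $J$. Their proof,
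the only one known to us, has three stages. A computation of Tor identifies
$(I:\m^{s+1})/I$ with a direct sum of canonical modules. Completion, the Cohen
structure theorem, and Macaulay's inverse systems then supply monomial generators
for this module. Finally, a descending induction rewrites each product of two
generators of $K$ until it lies in $IK$.

\medskip

In Section~2 we prove the theorem without the assumption that $R$ contains a
field (see Theorem~\ref{main}). We treat the multiplication of $K$ as a single
bilinear form. Linear forms on $K/I$ can be recorded as vectors of polynomials,
so bilinear forms can be recorded as matrices of polynomials in two sets of
variables. The identity $(xu)(yv)=(yu)(xv)$ says that any matrix arising from the
multiplication is annihilated by $X\otimes Y-Y\otimes X$. The theorem follows
because a polynomial ring is a domain. This one observation replaces both the
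construction of generators and the induction. The proof uses no completion,
canonical module, injective hull, or duality theorem. Its only homological tool
is the long exact sequence of Ext.

\medskip

Two ideas are taken from \cite[Section~2]{CGHPU}: to look one step further, at
$I:\m^{s+1}$, and to exchange two parameters between the factors of a product.
The isomorphism \eqref{ext} below, which we prove directly, is a standard
consequence of local duality and is dual to \cite[Corollary~2.2]{CGHPU}; compare
also \cite[Proposition~4.3]{CGHPU}. Regular sequences of two linear forms in the
associated graded ring already appear in Wang's argument \cite[Theorem~3.2]{W},
and multiplication by $X\otimes Y-Y\otimes X$ is the injection in the classical
Clebsch--Gordan sequence for binary forms. What we add is the reduction of the
theorem to the injectivity of this map.

\medskip

Section~3 contains two quick applications of the method, which are not needed for
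the main theorem. We do not revisit the explicit formulas for generators in
\cite[Sections~3 and~4]{CGHPU}. Our reference for standard facts is \cite{BH}.

\section{Bilinear forms and reduction number one}

From now on $(R,\m,k)$ is a regular local ring of dimension $d\ge1$. We use three
textbook properties of $R$, see \cite[1.2.8, 1.3.3, 2.2.5, 2.2.7]{BH}.
\begin{itemize}
\item[(i)] Finite $R$-modules have projective dimension at most $d$.
\item[(ii)] The depth of $R$ is $d$. Thus $\Ext^d_R(k,R)\ne0$, and
$\Ext^{d-1}_R(N,R)=0$ for every module $N$ of finite length.
\item[(iii)] The associated graded ring $S=\bigoplus_{j\ge0}\m^j/\m^{j+1}$ is a
polynomial ring in $d$ variables over $k$. In particular, $\m^j:\m=\m^{j-1}$ for
$j\ge1$.
\end{itemize}
For elements $x,y$ of $\m$ we denote their classes in $S_1=\m/\m^2$ by $X,Y$. For
a finite $R$-module $M$ we set
\[
M_j=0:_M\m^j\qquad\text{and}\qquad V_j=\Hom_R(M_j,k).
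\]
Multiplication by $x\in\m$ maps $M_{j+1}$ to $M_j$, so each $f\in V_j$ gives a
linear form $f\circ x\in V_{j+1}$. Our first step turns this operation into
multiplication of polynomials.

\begin{Proposition}\label{forms}
Let $M$ be a finite $R$-module with minimal free resolution
$(F_\bullet,\varphi_\bullet)$, write $r=\rank F_d$, and assume that
$I_1(\varphi_d)\subset\m^n$. There are injective $k$-linear maps
\[
V_j\lto S^r,\qquad f\mapsto[f]\qquad\quad(1\le j\le n)
\]
such that $[f\circ x]=X[f]$ whenever $x\in\m$, $f\in V_j$, and $j<n$.
\end{Proposition}

\begin{proof}
Write $D=\Ext^d_R(-,R)$. By (i), this $R$-linear contravariant functor carries
left exact sequences of finite modules to right exact sequences. Generators
$a_1,\ldots,a_p$ of $\m^j$ give an exact sequence
\[
0\lto M_j\lto M\xrightarrow{\ (a_1,\ldots,a_p)\ }M^p ,
\]
and applying $D$ shows that $D(M_j)=D(M)/\m^jD(M)$. The module
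$D(M)=\coker\varphi_d^*$ is the quotient of $R^r$ by a submodule of $\m^nR^r$.
Hence
\begin{equation}\label{ext}
D(M_j)=(R/\m^j)^r\qquad\text{for } 1\le j\le n .
\end{equation}
For $j<n$, the map $x:M_{j+1}\to M_j$ is a restriction of multiplication by $x$
on $M$, so $D$ sends it to multiplication by $x$ from $(R/\m^j)^r$ to
$(R/\m^{j+1})^r$.

Fix a nonzero element $e\in D(k)$, and for $f\in V_j$ define $[f]=D(f)(e)$. As
$\m e=0$, this element lies in the socle of $(R/\m^j)^r$, which is
$(\m^{j-1}/\m^j)^r\subset S^r$ by (iii). It depends linearly on $f$, and
$[f\circ x]=D(x)([f])=X[f]$. If $f\ne0$, then $f$ is surjective, and we have an
exact sequence
\[
\Ext^{d-1}_R(\ker f,R)\lto D(k)\xrightarrow{\ D(f)\ }D(M_j).
\]
The first term vanishes by (ii), since $\ker f$ has finite length. Therefore
$[f]\ne0$.
\end{proof}

\medskip

We obtain the theorem by applying the proposition to both arguments of a bilinear
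form.

\begin{Theorem}\label{main}
Let $(R,\m)$ be any regular local ring of dimension $d\ge2$. Let $I$ be an ideal,
and let $(F_\bullet,\varphi_\bullet)$ be a minimal free resolution of $R/I$. If
$0\le s\le\ord(I_1(\varphi_d))-1$, then
\[
(I:\m^s)^2=I(I:\m^s).
\]
\end{Theorem}

\begin{proof}
The case $s=0$ is trivial, so let $s\ge1$. Write $K=I:\m^s$ and $M=R/I$, so that
$M_s=K/I$. Suppose that $K^2\ne IK$. By Nakayama's lemma there is a nonzero
$R$-linear map $\lambda:K^2\to k$ that vanishes on $IK$. It defines a nonzero
$R$-bilinear form
\[
\beta:M_s\times M_s\lto k,\qquad \beta(a+I,\,b+I)=\lambda(ab).
\]
Since $d\ge2$, we can choose $x,y\in\m$ with $X,Y$ linearly independent. The
commutativity of $R$ gives
\begin{equation}\label{swap}
\beta(xu,yv)=\beta(yu,xv)\qquad\text{for all } u,v\in M_{s+1}.
\end{equation}

The $R$-bilinear maps $M_j\times M_j\to k$ are the bilinear forms on the
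finite-dimensional vector space $M_j/\m M_j$, that is, the elements of
$V_j\otimes_kV_j$. For $j=s$ and $j=s+1$, Proposition~\ref{forms} provides
embeddings
\[
V_j\otimes_kV_j\hookrightarrow S^r\otimes_kS^r,\qquad
f\otimes g\mapsto[f]\otimes[g].
\]
Let $B\ne0$ be the image of $\beta=\sum f_i\otimes g_i$. The left side of
\eqref{swap} is the form $\sum(f_i\circ x)\otimes(g_i\circ y)$, whose image is
$(X\otimes Y)B$. Likewise, the right side has image $(Y\otimes X)B$. Thus
\[
(X\otimes Y-Y\otimes X)\,B=0 .
\]
This is impossible, because $X\otimes Y-Y\otimes X$ is a nonzero element of the
polynomial ring $S\otimes_kS$, and $S^r\otimes_kS^r$ is a free module over this
ring.
\end{proof}

\medskip

As in \cite[Corollary~2.5]{CGHPU}, the hypothesis can be read from $I$ itself in
the Gorenstein case.

\begin{Corollary}\label{gorenstein}
Assume that $d\ge2$. If $R/I$ is Gorenstein and $I\subset\m^{s+1}$, then
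$(I:\m^s)^2=I(I:\m^s)$.
\end{Corollary}

\begin{proof}
If $R/I$ has positive dimension, then it has positive depth and $I:\m^s=I$.
Otherwise $\varphi_d^*$ is a minimal presentation of $\Ext^d_R(R/I,R)\cong R/I$.
Hence $I_1(\varphi_d)=I$, and Theorem~\ref{main} applies.
\end{proof}

\medskip

Neither numerical assumption in Theorem~\ref{main} can be relaxed. If $d=1$,
$\m=(x)$, and $I=(x^2)$, then the equality fails for $s=1$. If $d=2$, $\m=(x,y)$,
and $I=(x^s,y^s)$ with $s\ge1$, then $\ord(I_1(\varphi_2))=s$ and $K=I:\m^s$
contains $\m^{s-1}$. In this case $K^2$ has smaller order than $IK$.

\section{Applications to products and sums of colon ideals}

The two arguments of the form $\beta$ need not come from the same ideal.

\begin{Theorem}\label{two}
Assume that $d\ge2$. Let $I,I'$ be ideals, and let $\varphi_d,\varphi'_d$ be the
$d$-th maps in minimal free resolutions of $R/I$ and $R/I'$. Set $K=I:\m^s$ and
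$K'=I':\m^t$, where $1\le s<\ord(I_1(\varphi_d))$ and
$1\le t<\ord(I_1(\varphi'_d))$. Then
\[
KK'=IK'+I'K .
\]
\end{Theorem}

\begin{proof}
Otherwise there is a nonzero $R$-linear map $KK'\to k$ that vanishes on
$IK'+I'K$. It defines a nonzero bilinear form $\beta:K/I\times K'/I'\to k$, which
satisfies \eqref{swap} for $u\in(R/I)_{s+1}$ and $v\in(R/I')_{t+1}$. Apply
Proposition~\ref{forms} to $R/I$ in the first argument and to $R/I'$ in the
second. As in the proof of Theorem~\ref{main}, we obtain a nonzero element of a
free $S\otimes_kS$-module that is annihilated by $X\otimes Y-Y\otimes X$, a
contradiction.
\end{proof}

\medskip

The formulas for generators in \cite{CGHPU} start from a decomposition of
$0:_M\m^s$, which is proved there by means of canonical modules
\cite[Proposition~3.1]{CGHPU}. It too can be obtained from linear forms.

\begin{Proposition}\label{sum}
Let $M$ be a finite $R$-module with minimal free resolution
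$(F_\bullet,\varphi_\bullet)$, and let $1\le s\le\ord(I_1(\varphi_d))$. If
$J_1,\ldots,J_q$ are ideals with intersection $\m^s$, then
\[
0:_M\m^s=\sum_{i=1}^q\,(0:_MJ_i).
\]
\end{Proposition}

\begin{proof}
By Nakayama's lemma it suffices to show that a form $f\in V_s$ that vanishes on
every $0:_MJ_i$ is zero. Since $I_1(\varphi_d)\subset J_i$, the argument for
\eqref{ext} gives $D(0:_MJ_i)=(R/J_i)^r$, and $D$ sends the inclusion
$0:_MJ_i\subset M_s$ to the projection $(R/\m^s)^r\to(R/J_i)^r$. Each of these
projections therefore kills $[f]$. As $\bigcap J_i=\m^s$, we conclude that
$[f]=0$, and hence $f=0$.
\end{proof}

\end{document}
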